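\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\S{\mathbb{S}}
\def\A{\mathcal{A}}
\def\n{\nabla}
\def\p{\partial}
\def\eps{\varepsilon}
\def\ld{{\rm ldeg}}
\def\weak{\rightharpoonup}

\title{LINEAR BOUNDS FOR THE $\omega$-SKYRME ENERGY WITH PRESCRIBED DEGREE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study, on $\R^3$, the static energy of the $\omega$-Skyrme model of Adkins and Nappi among maps of given degree. The known topological lower bounds for this energy are inversely proportional to the volume of the domain. Gudnason and Speight \cite{GS} conjectured that on $\R^3$ it obeys the linear bound of the sextic Skyrme model. We prove a linear bound, with an explicit constant, for every coupling and every pion mass, zero included. The constant of the sextic model itself is valid exactly above a finite and positive threshold coupling. We also determine the least energy in each degree up to a universal factor. The main tools are two test functions: a nonlocal one for the $\omega$ field and a branched one for the pion field.
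\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the least energy needed to carry a given baryon number in the Adkins--Nappi model \cite{AN}. In this model there is no Skyrme term, and solitons are held up by the repulsion due to the $\omega$ meson.

The pion field is a map $u=(u_0,\dots,u_3):\R^3\to\S^3\subset\R^4$ and the vacuum is $N=(1,0,0,0)$. Let $\Omega$ be the volume form of $\S^3$ divided by $2\pi^2$. The baryon density $\rho(u)$ is defined by $u^*\Omega=\rho(u)\,dx$. In the units of \cite{Su,GS}, the energy is
\begin{equation}\label{E}
E_{g,m}(u)=\int_{\R^3}\Big\{\frac18|\n u|^2+\frac{m^2}{4}(1-u_0)+\frac12|\n\omega|^2+\frac12\omega^2\Big\}\,dx .
\end{equation}
Here:
\begin{itemize}
\item $g>0$ is the coupling constant and $m\ge0$ is the ratio of the pion mass to the $\omega$ mass,
\item $\omega\in H^1(\R^3)$ is the solution of
\begin{equation}\label{omega}
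-\Delta\omega+\omega=-g\,\rho(u),
\end{equation}
\item $E_{g,m}(u)=+\infty$ if $\rho(u)\notin H^{-1}(\R^3)$.
\end{itemize}
We often drop the indices and write $E(u)$. We work in the class
\[
\A=\big\{u\in{\rm Lip}_{\rm loc}(\R^3,\S^3)\ \big|\ \n u\in L^2,\ u(x)\to N\text{ as }|x|\to\infty\big\}.
\]
The baryon number of $u\in\A$ is its Brouwer degree. It is given by
\begin{equation}\label{deg}
\deg u=\int_{\R^3}f(u)\rho(u)\,dx
\end{equation}
for any smooth $f:\S^3\to\R$ which vanishes near $N$ and satisfies $\int f\,\Omega=1$.

For the usual Skyrme model, Faddeev's inequality \cite{Fa} bounds the energy from below by a multiple of $|\deg u|$. Such a bound says that the energy per baryon of large nuclei cannot tend to zero. Linear bounds for other local energies are proved in \cite{ASW,Ha,AW}. One of these energies is that of the sextic model, which is obtained by deleting the derivatives of $\omega$ in \eqref{E} and \eqref{omega}. In our normalization, the bound of Adam and Wereszczy\'nski \cite{AW} for this model reads
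\begin{equation}\label{sextic}
\int_{\R^3}\Big\{\frac18|\n u|^2+\frac{g^2}{2}\rho(u)^2\Big\}\ \ge\ \pi\sqrt g\,|\deg u| .
\end{equation}

All these bounds come from pointwise inequalities. The energy \eqref{E} is nonlocal and controls $\rho(u)$ only in $H^{-1}$. On a compact manifold $X$ it is known that $E(u)\ge g^2(\deg u)^2/(2\,{\rm Vol}\,X)$ (see \cite[Proposition 5]{GS} and \cite[Proposition 1]{HLS}). This gives nothing on $\R^3$. Gudnason and Speight \cite[Section 3.2]{GS} conjectured that the linear bound of the sextic model also holds for the $\omega$-Skyrme model on $\R^3$.

The conjecture contains two questions: whether there is a linear bound at all, and whether its constant may be taken as in \eqref{sextic}. Our main result answers both.

\begin{thm}\label{T1}
Let $m\ge0$.
\begin{enumerate}[1)]
\item For every $g>0$ and every $u\in\A$,
\begin{equation}\label{main}
E_{g,m}(u)\ \ge\ \frac{64}{15\pi}\,\frac{g}{\sqrt{g+10}}\,|\deg u| .
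\end{equation}
\item There is $g_*(m)\in(0,\infty)$ such that the inequality
\[
E_{g,m}(u)\ge\pi\sqrt g\,|\deg u|\quad\text{for all }u\in\A
\]
holds if and only if $g\ge g_*(m)$. The function $g_*$ is nonincreasing and lies between two positive universal constants.
\end{enumerate}
\end{thm}

We will deduce this from a sharper statement, Theorem \ref{T2}, given in the next section. It shows that the least energy in degree $k$ is comparable to $|k|\min\{g,\sqrt g+mg\}$, uniformly in $k$, $g$ and $m$. In particular it stays bounded as $m\to\infty$. As a consequence, spherically symmetric fields are not ground states when the pion is heavy (Corollary \ref{C1}).

For $m>0$, some linear bound follows easily from a dual form of the argument of \cite{ASW}, but its constant vanishes with $m$. To prove \eqref{main} we test \eqref{omega} against the mean distance between $u(x)$ and the values of $u$ near $x$. The finiteness of $g_*(0)$ rests on a weak continuity property of $\rho(u)$ under an $H^1$ bound, in a situation where no $L^1$ bound on $\rho(u)$ is available.

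Two questions are left open. We do not prove that the least energy in a given degree is attained. Also, our upper bound on $g_*(0)$ comes from compactness and is not explicit. The crystals computed numerically in \cite[Table 1]{HLS}, with $m\approx0.176$, have energy per baryon $11.71<\pi\sqrt g$ for $g=14.34$ and $19.42>\pi\sqrt g$ for $g=34.7$. This suggests that the threshold lies between these two calibrations of the model. No numerical result is used below.

\section{The local degree}

For $u\in\A$ and a Lipschitz function $\chi$ with compact support, we set
\[
D(u)=\int_{\R^3}|\n u|^2,\qquad \ld_\chi(u)=\int_{\R^3}\chi\,\rho(u).
\]
We call $\ld_\chi(u)$ the \emph{local degree}. Like the approximate bulk degree of Ginzburg--Landau theory \cite{BR,DS}, it is a weighted integral which need not be an integer, and it is estimated by integrating by parts.

\begin{prop}\label{P1}
Let $u\in\A$.
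\begin{enumerate}[1)]
\item Let $\alpha$ be a $C^1$ two-form on $\S^3$ with $d\alpha=(f-c)\,\Omega$, where $f$ is continuous and $c\in\R$. Then
\begin{equation}\label{ibp}
\Big|\int\chi f(u)\rho(u)-c\,\ld_\chi(u)\Big|\le\frac12\|\alpha\|_\infty\int|\n\chi|\,|\n u|^2 .
\end{equation}
\item If $\chi_R=1$ on $B(0,R)$ and $\|\n\chi_R\|_\infty\to0$ as $R\to\infty$, then $\ld_{\chi_R}(u)\to\deg u$.
\end{enumerate}
\end{prop}

We will apply \eqref{ibp} with two families of forms. From now on
\[
\mu=\frac{64}{15\pi}.
\]

\begin{lem}\label{Lforms}
Let $q\in\S^3$.
\begin{enumerate}[1)]
\item There is a $C^1$ two-form $\alpha$ with $d\alpha=(|\cdot-q|-\mu)\,\Omega$ and $\|\alpha\|_\infty\le\frac1{4\pi^2}$. Here $|\cdot|$ is the norm of $\R^4$.
\item For $0<\tau<1$, there are a smooth function $f$ and a smooth two-form $\alpha$ with $d\alpha=(f-1)\,\Omega$, $\|\alpha\|_\infty\le C\tau$, $\|f\|_{C^1}\le C_\tau$, and $f=0$ on the geodesic ball of centre $q$ and radius $\tau$. The constant $C$ is universal and $C_\tau$ depends only on $\tau$.
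\end{enumerate}
\end{lem}

Proposition \ref{P1} and Lemma \ref{Lforms} are proved in Appendix \ref{App}.

For $k\in\Z$, let
\[
I_k(g,m)=\inf\{E_{g,m}(u)\ |\ u\in\A,\ \deg u=k\}.
\]
The reflection $x\mapsto-x$ shows that $I_{-k}=I_k$. Here is the precise form of our results.

\begin{thm}\label{T2}
There are universal constants $C,g_0,\delta_0>0$ such that, for all $k\in\Z$, $g>0$ and $m\ge0$,
\begin{align}
I_k(g,m)&\ge\mu\,|k|\,\max\Big\{\frac{g}{\sqrt{g+10}},\ \frac{\min(m,1)}{2}\,g\Big\},\label{lower}\\
I_k(g,m)&\le C\,|k|\,\min\{g,\ \sqrt g+mg\},\label{upper}\\
I_k(g,m)&\ge(\pi+\delta_0)\sqrt g\,|k|\qquad\text{if }g\ge g_0.\label{strict}
\end{align}
\end{thm}

The right-hand sides of \eqref{lower} and \eqref{upper} agree up to a universal factor.

\begin{cor}\label{C1}
Fix $g>0$ and $k\neq0$. Let $I_k^{\rm rad}(g,m)$ be the infimum of the energy among the maps of degree $k$ whose component $u_0$ is radial. Then $I^{\rm rad}_k(g,m)\to\infty$ as $m\to\infty$. Hence $I_k(g,m)<I_k^{\rm rad}(g,m)$ for large $m$.
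\end{cor}

To pass from Theorem \ref{T2} to Theorem \ref{T1} we change the unit of length. Put
\[
\eps=g^{-1/2},\qquad v(y)=u(\sqrt g\,y),\qquad w(y)=-\sqrt g\,\omega(\sqrt g\,y).
\]
Then $\deg v=\deg u$, equation \eqref{omega} becomes
\begin{equation}\label{w}
w-\eps^2\Delta w=\rho(v),
\end{equation}
and
\begin{equation}\label{scaled}
\frac{E_{g,m}(u)}{\sqrt g}=\int e_\eps(v)+\frac{m^2g}{4}\int(1-v_0),\qquad
e_\eps(v):=\frac18|\n v|^2+\frac12w^2+\frac{\eps^2}2|\n w|^2 .
\end{equation}

\medskip\noindent{\bf Proof of Theorem \ref{T1}.}
Assertion 1) is contained in \eqref{lower}. For 2), let
\[
\Gamma(g,m)=\inf_{k\ne0}\frac{I_k(g,m)}{\sqrt g\,|k|}.
\]
By Plancherel's theorem, $\int(w^2+\eps^2|\n w|^2)=\int|\widehat{\rho(v)}|^2(1+|\xi|^2/g)^{-1}d\xi$. Thus, for fixed $v$, the right-hand side of \eqref{scaled} is nondecreasing in $g$ and $m$, and its quotient by $g$ is nonincreasing in $g$. Therefore
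\[
\Gamma(g,m)\le\Gamma(g',m)\le\frac{g'}g\,\Gamma(g,m)\qquad\text{for }g\le g',
\]
and $\Gamma(\cdot,m)$ is continuous and nondecreasing. By \eqref{upper}, $\Gamma\le C\sqrt g$. By \eqref{strict}, $\Gamma>\pi$ for $g\ge g_0$. So $\{g\,|\,\Gamma(g,m)\ge\pi\}=[g_*(m),\infty)$, with $(\pi/C)^2\le g_*(m)\le g_0$. Finally $g_*$ is nonincreasing, because $\Gamma$ is nondecreasing in $m$.\hfill$\square$

\section{Standard facts about the energy}

The solution of \eqref{omega} is given by the Yukawa kernel. Hence, when $\rho=\rho(u)$ has compact support,
\begin{equation}\label{yuk}
\frac12\|\omega\|_{H^1}^2=\frac{g^2}{8\pi}\iint\frac{e^{-|x-y|}}{|x-y|}\rho(x)\rho(y)\,dx\,dy\le\frac{g^2}2\int\rho^2 .
\end{equation}
For lower bounds we use duality. If $\varphi$ is Lipschitz with compact support, then $g\int\varphi\rho(u)=-\langle\omega,\varphi\rangle_{H^1}$, so that
\begin{equation}\label{dual}
\frac12\|\omega\|_{H^1}^2\ge g\int\varphi\,\rho(u)-\frac12\|\varphi\|_{H^1}^2 .
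\end{equation}

We also need the pointwise inequality behind \eqref{sextic}, which is taken from \cite{AW}. That equality is prevented by the curvature of $\S^3$ is Manton's observation \cite{Ma}; we need it for Sobolev maps. For such maps, $\rho(v)$ denotes the pointwise Jacobian divided by $2\pi^2$.

\begin{lem}\label{Lrig}
Let $U$ be a ball and $v\in H^1(U,\S^3)$. Then
\begin{equation}\label{point}
\frac18|\n v|^2+\frac12\rho(v)^2\ge\pi\rho(v)\quad\text{a.e. in }U.
\end{equation}
If equality holds a.e., then $v$ is constant.
\end{lem}

\begin{proof}
Let $\lambda_1,\lambda_2,\lambda_3$ be the singular values of $\n v$. The left-hand side is the sum of the four numbers $\lambda_i^2/8$ and $(\lambda_1\lambda_2\lambda_3)^2/(8\pi^4)$. By the arithmetic-geometric mean inequality, it is at least $\lambda_1\lambda_2\lambda_3/(2\pi)=\pi|\rho(v)|$. Equality in \eqref{point} means that $\n v=0$, or that $\n v/\pi$ is an orientation preserving isometry onto the tangent space.

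Assume that this holds a.e. Then $v$ is Lipschitz. Let $\sigma_1,\sigma_2,\sigma_3$ be a positive, orthonormal, left invariant coframe of $\S^3$, so that $d\sigma_1=\pm2\,\sigma_2\wedge\sigma_3$ and cyclically. The forms $j_a=v^*\sigma_a$ satisfy
\[
dj_1=\pm2\,j_2\wedge j_3=\pm2\pi*j_1\quad\text{and cyclically}.
\]
Thus $d*j_a=0$ and $-\Delta j_a=4\pi^2j_a$. It follows that the $j_a$, and then $v$, are smooth. By continuity, either $\n v\equiv0$, or $v$ is a local homothety from a flat ball into $\S^3$. The second case is impossible since $\S^3$ is not flat.
\end{proof}

\section{Energy needed to carry a degree}\label{Slower}

The following lemma gives the linear bound.

\begin{lem}\label{Llin}
Let $u\in\A$ have finite energy and degree $k\ge0$. Then
\[
E(u)\ge\frac{\mu\,g\,k}{\sqrt{g+10}}\qquad\text{and}\qquad E(u)\ge\frac\mu2\min(m,1)\,g\,k .
\]
\end{lem}

In the proof we write $D=D(u)$ and $\rho=\rho(u)$. We use the cut-off functions $\chi_R(x)=\min\{1,(2-|x|/R)_+\}$.

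\subsection{A test function for the $\omega$ field}

For $s>0$, let $\psi(h)=(2\pi s^2)^{-3/2}e^{-|h|^2/2s^2}$, and define
\[
\varphi(x)=\int_{\R^3}\psi(x-y)\,|u(x)-u(y)|\,dy=\int_{\R^3}\psi(h)\,|u(x)-u(x+h)|\,dh .
\]
This function is locally Lipschitz. By Jensen's inequality,
\begin{gather}
\|\varphi\|_2^2\le\int\psi(h)\,\|h\cdot\n u\|_2^2\,dh=s^2D,\label{phi0}\\
\|\n\varphi\|_2^2\le\int\psi(h)\,\|\n u-\n u(\cdot+h)\|_2^2\,dh=2D-2\langle\n u,\psi*\n u\rangle_{L^2}\le2D.\label{phi1}
\end{gather}
The last step uses $\hat\psi\ge0$.

We next estimate the pairing of $\varphi$ with $\rho$. Fix $y$. We apply \eqref{ibp} with the weight $\chi_R\,\psi(\cdot-y)$ and with the form given by Lemma \ref{Lforms} 1) for $q=u(y)$:
\begin{multline*}
\int\chi_R(x)\psi(x-y)|u(x)-u(y)|\rho(x)\,dx\ \ge\ \mu\int\chi_R(x)\psi(x-y)\rho(x)\,dx\\
-\frac1{8\pi^2}\int\Big(|\n\psi(x-y)|+\frac{\psi(x-y)}R\Big)|\n u(x)|^2\,dx .
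\end{multline*}
We integrate in $y$ and let $R\to\infty$. Since $\|\n\psi\|_1=2\sqrt{2/\pi}\,/s$, Proposition \ref{P1} 2) gives
\begin{equation}\label{pair}
\liminf_{R\to\infty}\int\chi_R\,\varphi\,\rho\ \ge\ \mu k-\frac\kappa sD,\qquad
\kappa:=\frac{\sqrt{2/\pi}}{4\pi^2}<\frac1{49}.
\end{equation}

\subsection{Choice of the parameters}

Let $\lambda>0$. We insert $\lambda\chi_R\varphi$ in \eqref{dual} and note that $\chi_R\varphi\to\varphi$ in $H^1$. From \eqref{phi0}--\eqref{pair} we get
\begin{equation}\label{comb}
E(u)\ge\mu g\lambda k+\Big(\frac18-\lambda^2-\frac{\lambda^2s^2}2-\frac{\kappa g\lambda}s\Big)D .
\end{equation}
We take $\lambda=(g+10)^{-1/2}$ and $s^3=\kappa g/\lambda$. With $t=g\lambda^2$, we have $\lambda^2=(1-t)/10$ and
\[
\frac{\lambda^2s^2}2+\frac{\kappa g\lambda}s=\frac32(\kappa t)^{2/3}
=3\Big(\frac t{20}\cdot\frac t{20}\cdot50\kappa^2\Big)^{1/3}\le\frac t{10}+50\kappa^2 .
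\]
So the coefficient of $D$ in \eqref{comb} is at least $\frac18-\frac1{10}-\frac{50}{49^2}>0$. This proves the first inequality of Lemma \ref{Llin}.

\subsection{The contribution of the pion mass}

Let $m>0$, $\varphi=|u-N|$ and $\lambda=\frac12\min(m,1)$. Since $\varphi^2=2(1-u_0)$ and $|\n\varphi|\le|\n u|$,
\[
\frac12\|\lambda\varphi\|_{H^1}^2\le\frac18D+\frac{m^2}4\int(1-u_0).
\]
By Proposition \ref{P1} and Lemma \ref{Lforms} 1) with $q=N$, we have $\int\chi_R\varphi\rho\to\mu k$. Hence \eqref{dual} gives $E(u)\ge\mu g\lambda k$, and Lemma \ref{Llin} is proved.\hfill$\square$

\begin{remark}
Lemma \ref{Llin} holds on every flat torus, with the same constants. One omits $\chi_R$ and replaces $\psi(x-y)$ by its periodization, whose gradient has $L^1$ norm at most $\|\n\psi\|_1$. This bounds the energy per baryon of the crystals of \cite{HLS} independently of the period lattice.
\end{remark}

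The second bound in Lemma \ref{Llin} stops improving at $m=1$. This is not a defect of the method: a unit charge can be carried, at bounded cost, by a set of arbitrarily small volume.

\begin{lem}\label{Ltree}
There is a universal constant $C$ with the following property. For every $\eta>0$ there is $u\in\A$ of degree one, equal to $N$ outside a compact set of measure less than $\eta$, such that
\[
D(u)+\iint\frac{|\rho(u)(x)|\,|\rho(u)(y)|}{|x-y|}\,dx\,dy\le C .
\]
\end{lem}

Section \ref{Stree} is devoted to the proof of this lemma.

\section{Families of bounded energy at strong coupling}\label{Sstrong}

We now use the variables $(v,w)$ of \eqref{w}, with $0<\eps\le1$. Let $U$ be the open unit ball. This section contains:
\begin{enumerate}
\item the identification of the weak limit of the baryon density as $\eps\to0$,
\item two a priori bounds on the local degree,
\item a strict local form of \eqref{sextic}.
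\end{enumerate}

The first result is related to M\"uller's identity ${\rm Det}=\det$ \cite{Mu} and to the borderline continuity theorem of \cite{FLM}, in which the Jacobians are bounded in $L^1$. Here equation \eqref{w} replaces that assumption. We use the blow-up method of \cite{FM}.

\begin{prop}\label{Pweak}
Let $\eps_n\to0$, and let $v_n\in\A$ and $w_n$ satisfy \eqref{w} with $\eps=\eps_n$. Assume that $\int_Ue_{\eps_n}(v_n)$ is bounded, that $v_n\weak v$ in $H^1(U)$ and that $w_n\weak w$ in $L^2(U)$. Then $w=\rho(v)$ a.e. in $U$.
\end{prop}

\begin{proof}
Up to a subsequence, the measures $e_{\eps_n}(v_n)\,dx$ converge weakly to a finite measure $\nu$ on $U$. Almost every $x_0\in U$ has the following three properties: it is an $L^2$ Lebesgue point of $w$, the map $v$ is differentiable at $x_0$ in the $L^2$ sense, and $\limsup_{r\to0}r^{-3}\nu(\overline B(x_0,r))<\infty$. Fix such a point and let $p=v(x_0)$.

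By a diagonal argument, there are $r_n\to0$, a subsequence and a constant $M$ such that $\eps_n/r_n\to0$ and
\begin{gather*}
r_n^{-1}\big(v_n(x_0+r_ny)-p\big)\to\n v(x_0)\,y\quad\text{in }L^2(U),\\
w_n(x_0+r_ny)\weak w(x_0)\quad\text{in }L^2(U),\qquad
r_n^{-3}\int_{B(x_0,r_n)}e_{\eps_n}(v_n)\le M .
\end{gather*}
Let $\Pi$ be a smooth bi-Lipschitz chart of $\S^3$ near $p$ which preserves volume and orientation, with $\Pi(p)=0$. Put $L=d\Pi_p\circ\n v(x_0)$, so that $\det L=2\pi^2\rho(v)(x_0)$. On the open set of those $y\in U$ for which $v_n(x_0+r_ny)$ lies in the chart, define
\[
z_n(y)=r_n^{-1}\,\Pi\big(v_n(x_0+r_ny)\big)-Ly .
\]
The measure of this set tends to $|U|$, $z_n\to0$ in measure, and $\int|\n z_n|^2\le C$. In this proof, $C$ may depend on $M$ and $L$. For large $n$, the set $\{|z_n|\le3\}$ is closed in $U$. Every expression in $z_n$ below is supported in this set, and is extended to $U$ by zero.

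Fix $\chi\in C_c^\infty(U)$ with $\int\chi=1$. Fix also $\zeta\in C^\infty_c(B(0,2))$ with
\[
\zeta=1\text{ on }B(0,1),\qquad\int_{\R^3}\zeta=0 .
\]
For $0<t<1$, let $\zeta_t=\zeta(\cdot/t)$ and
\[
J_n=\int_U\chi\,\zeta_t(z_n)\det(L+\n z_n)\,dy .
\]
For fixed $t$, the functions $\zeta_t(z_n)$ are bounded in $H^1(U)$ and converge to $1$ in $L^2(U)$. We compute the limit of $J_n$ in two ways.

First, $\det(L+\n z_n)=2\pi^2\rho(v_n)(x_0+r_ny)$. So \eqref{w} gives
\[
\frac{J_n}{2\pi^2}=\int\chi\,\zeta_t(z_n)\,w_n(x_0+r_ny)
+\frac{\eps_n}{r_n}\int(\eps_n\n w_n)(x_0+r_ny)\cdot\n\big(\chi\,\zeta_t(z_n)\big),
\]
and the right-hand side tends to $w(x_0)$.

Second, we expand
\[
\det(L+\n z_n)=\det L+{\rm cof}\,L:\n z_n+L:{\rm cof}\,\n z_n+\det\n z_n
\]
and treat the four terms in turn.
\begin{itemize}
\item The contribution of the first term tends to $\det L$.
\item Let $T\in C_c^\infty(B(0,3),\R^3)$ be the identity on $B(0,2)$. Then $T(z_n)\weak0$ in $H^1(U)$ and $\zeta_t(z_n)\n z_n=\zeta_t(z_n)\n[T(z_n)]$. So the contribution of the second term tends to $0$.
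\item For the third term we write, with $z=z_n$,
\[
\zeta_t(z)\,dz^a\wedge dz^b=d\big(\zeta_t(z)z^a\,dz^b\big)-z^a\,d[\zeta_t(z)]\wedge dz^b .
\]
After an integration by parts, the exact form contributes $O(\|\zeta_t(z_n)z_n\|_2)$, which tends to $0$. The other form vanishes outside $\{t<|z_n|<2t\}$, and is bounded there by $C|\n z_n|^2$ with $C$ independent of $t$.
\item Since $\int\zeta=0$, the form $\zeta_t(z)\,dz^1\wedge dz^2\wedge dz^3$ has a smooth primitive which is supported in $B(0,2t)$ and bounded by $Ct$. After an integration by parts, the last term contributes at most $Ct$.
\end{itemize}
We have obtained
\[
|2\pi^2w(x_0)-\det L|\le Ct+C\liminf_n\int_{\{t<|z_n|<2t\}}|\n z_n|^2 .
\]
We add these inequalities for $t=2^{-1},\dots,2^{-\ell}$. The domains of integration are disjoint, so $\ell\,|2\pi^2w(x_0)-\det L|\le C$. As $\ell$ is arbitrary, $w(x_0)=\rho(v)(x_0)$.
\end{proof}

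From now on $\chi(x)=\frac3\pi(1-|x|)_+$. This function is positive on $U$ and has integral one. For $v\in\A$ with $\int e_\eps(v)<\infty$ and for $z\in\R^3$, let
\[
a(z)=\int\chi(\cdot-z)\,e_\eps(v),\qquad b(z)=\ld_{\chi(\cdot-z)}(v),\qquad A(z)=\int_{B(z,1)}e_\eps(v).
\]

\begin{lem}\label{Lapriori}
For $0<\tau<1$ we have, at every point $z$,
\begin{equation}\label{apriori}
|b|\le CA^{1/2}\qquad\text{and}\qquad|b|\le\big(C\tau+C_\tau(A+\eps)\big)A .
\end{equation}
In particular, $|b|\le CA$.
\end{lem}

\begin{proof}
We may take $z=0$. By \eqref{w}, for every Lipschitz $\phi$ supported in $\overline U$,
\begin{equation}\label{test}
\Big|\int\phi\,\rho(v)\Big|\le(2A)^{1/2}\big(\|\phi\|_2+\eps\|\n\phi\|_2\big).
\end{equation}
The choice $\phi=\chi$ gives the first bound.

Let $q\in\S^3$ be a point closest to the mean of $v$ on $U$. The Sobolev--Poincar\'e inequality gives $\|v-q\|_{L^6(U)}\le CA^{1/2}$. Let $f$ be as in Lemma \ref{Lforms} 2). Then $|f(v)|\le C_\tau\min\{|v-q|,|v-q|^3\}$, so that
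\[
\|\chi f(v)\|_2\le C_\tau A^{3/2},\qquad\|\n(\chi f(v))\|_2\le C_\tau A^{1/2}.
\]
By \eqref{ibp}, $|b-\int\chi f(v)\rho(v)|\le C\tau A$. The second bound now follows from \eqref{test} with $\phi=\chi f(v)$. For the last assertion, use the first bound if $A\ge1$, and the second one with $\tau=\frac12$ if $A\le1$.
\end{proof}

The next lemma is the main step towards \eqref{strict}.

\begin{lem}\label{Llocal}
For every $\eta>0$ there are $\delta(\eta),\eps(\eta)>0$ such that, for $\eps\le\eps(\eta)$ and for all $v$ and $z$,
\[
b(z)>\eta A(z)\quad\Longrightarrow\quad a(z)\ge\big(\pi+\delta(\eta)\big)\,b(z).
\]
\end{lem}

\begin{proof}
Suppose not. After translations, there are $\eps_n\to0$ and maps $v_n$ for which, at $z=0$,
\[
b_n>\eta A_n\qquad\text{and}\qquad a_n<(\pi+1/n)\,b_n .
\]
The first bound in \eqref{apriori} shows that $A_n$ is bounded. The second one, with $\tau$ such that $C\tau\le\eta/2$, shows that $\liminf A_n>0$. Hence $\liminf b_n>0$.

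Up to a subsequence, $v_n\weak v$ in $H^1(U)$ and $w_n\weak w$ in $L^2(U)$. By Proposition \ref{Pweak}, $w=\rho(v)$. By \eqref{w},
\[
b_n=\int\chi w_n+\eps_n^2\int\n\chi\cdot\n w_n\ \longrightarrow\ \int\chi\rho(v).
\]
Thus $\int\chi\rho(v)>0$, and $v$ is not constant. On the other hand, by lower semicontinuity,
\[
\int\chi\Big\{\frac18|\n v|^2+\frac12\rho(v)^2\Big\}\le\liminf a_n\le\pi\int\chi\rho(v).
\]
So equality holds a.e. in \eqref{point}, which contradicts Lemma \ref{Lrig}.
\end{proof}

\section{Proof of Lemma \ref{Ltree}}\label{Stree}

We split the charge into $8^n$ small lumps and join them by a tree of thin tubes which carry no charge. The tubes are dipoles in the sense of Brezis, Coron and Lieb \cite{BCL}. The cost of a tube is a concave function of its flux, as in the branched connections of \cite{Be}. In this section $n\ge4$, and $C$ does not depend on $n$.

\subsection{Decomposition of the target}

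Let $Q=[0,1]^3$. Fix a Lipschitz map $P:Q\to\S^3$ with $P(\p Q)=\{N\}$ and $\int_QP^*\Omega=1$. We look for $u$ in the form $P\circ v$.

For $0\le j\le n$, the cube $Q$ is the union of $8^j$ dyadic cubes $c=p_c+2^{-j}Q$, which we call cubes of generation $j$. Let $K$ be the union of the boundaries of the cubes of generation $n$. This is a simply connected two-dimensional polyhedron, so $\pi_2(K)=H_2(K)$. If $c'$ runs over the eight children of $c$, then in this group
\begin{equation}\label{children}
[\p c]=\sum_{c'}[\p c'] .
\end{equation}

Let $\mathbb D$ be the closed unit disc. Fix a Lipschitz map $\sigma:\mathbb D\to\p Q$ which vanishes on $\p\mathbb D$ and has degree one. For each $c$, let $\gamma_c:[0,1]\to K$ be a $3$-Lipschitz path from $0$ to $p_c$. For $c$ of generation $j$ and $0<a\le1$, define $S_{c,a}:\R^2\to K$ by
\[
S_{c,a}(\xi)=\begin{cases}
p_c+2^{-j}\sigma(e^{1/a}\xi)&\text{if }|\xi|\le e^{-1/a},\\
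\gamma_c\big(a\log(1/|\xi|)\big)&\text{if }e^{-1/a}\le|\xi|\le1,\\
0&\text{if }|\xi|\ge1.
\end{cases}
\]
This map represents $[\p c]$. A direct computation gives
\begin{equation}\label{S}
\int|\n S_{c,a}|^2\le C(4^{-j}+a),\qquad
\int|\p_aS_{c,a}|^2\le C\big(1+a^{-4}e^{-2/a}\big)\le C .
\end{equation}

\subsection{A test function for the pion field}

We write the points of $\R^3$ as $(y,t)\in\R^2\times\R$.

\medskip\noindent{\bf The tree.} We label the eight children of each cube by the elements of $\{-1,0,1\}^2\setminus\{0\}$. A cube $c$ of generation $j$ then corresponds to a word $(\beta_1,\dots,\beta_j)$. We assign to it the vertex
\[
(y_c,t_j)=\sum_{i=1}^j4^{-i}(\beta_i,1).
\]
The root, which corresponds to $Q$, is the origin. Two vertices of generation $j$ are at distance at least $4^{-j}$ in the sup norm. If two words of length $n$ first differ at the place $j$, then their vertices are at distance at least
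\begin{equation}\label{sep}
4^{-j}-2\sum_{i>j}4^{-i}=\frac{4^{-j}}3 .
\end{equation}

\noindent{\bf The tubes.} Let $0<\theta<\frac14$, and let $c$ be of generation $j\ge1$. We parametrize the segment from the parent of $c$ to $c$ as $(Y_c(t),t)$, with $t_{j-1}\le t\le t_j$. Put $R_j(t)=\theta\min\{t-t_{j-1},\,t_j-t\}$. On the double cone $|y-Y_c(t)|<R_j(t)$ we set
\[
v(y,t)=S_{c,4^{-j}}\Big(\frac{y-Y_c(t)}{R_j(t)}\Big).
\]
These cones are pairwise disjoint. Indeed, at height $t$, the centres of two siblings are at distance at least $t-t_{j-1}$, and the centres of any other two cones are at distance at least $2\cdot4^{-j}$.

\medskip\noindent{\bf The lumps.} Let $r=8^{-n}$, and let $c$ be of generation $n$. We use the coordinates $\xi=(y-y_c)/r$ and $h=(t-t_n)/r$. On the cylinder $Z_c=\{|\xi|\le1,\ 0<h\le4\}$ we define $v$ in four stages:
\begin{enumerate}[(i)]
\item for $0<h\le1$, $v=S_{c,4^{-n}}(\xi/h)$;
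\item for $1\le h\le2$, $v=S_{c,a(h)}(\xi)$, where $a$ is affine, $a(1)=4^{-n}$ and $a(2)=1$;
\item for $2\le h\le3$, $v$ is given by the formula for $S_{c,1}(\xi)$, with $\sigma$ replaced by $(3-h)\sigma$;
\item for $3\le h\le4$, $v=\gamma_c\big((4-h)\min\{1,\log(1/|\xi|)\}\big)$.
\end{enumerate}
The cylinders are disjoint, because $2r\le4^{-n}/8$. Outside the cones and the cylinders we set $v=0$. The map $v$ is locally Lipschitz away from the vertices. It takes its values in $K$, except in stage (iii).

\medskip\noindent{\bf The junctions.} Near each vertex, $v$ is homogeneous of degree zero with values in $K$. Consider its class on a small sphere around the vertex of $c$. This class is $\sum_{c'}[\p c']-[\p c]$ at an inner vertex, and $[\p c]-[\p c]$ at a vertex of generation $n$. By \eqref{children}, it vanishes in both cases.

Since $K$ is a Lipschitz neighbourhood retract, we may replace $v$ in a ball of radius $\delta$ around such a vertex by a Lipschitz map into $K$. Taking dilates of one fixed extension, we see that its Dirichlet integral tends to $0$ with $\delta$.

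At the root the class is $[\p Q]$. There we insert, in $B(0,\delta)\setminus B(0,\delta/2)$, a Lipschitz homotopy in $K$ towards a map with values in $\p Q$. Again the cost tends to $0$ with $\delta$.

We finally set $u=N$ in $B(0,\delta/2)$ and $u=P\circ v$ elsewhere. This map is Lipschitz and equals $N$ outside a compact set.

\subsection{Estimates and conclusion}

{\bf Dirichlet integral.} Since $|Y_c'|+|R_j'|\le2$, estimate \eqref{S} shows that a cone of generation $j$ contributes at most $C4^{-j}\cdot4^{-j}$. A cylinder contributes at most $Cr$. This follows from \eqref{S} in stages (i) and (ii), and from $|\n v|\le C/r$ in stages (iii) and (iv). For small $\delta$ we get
\[
D(u)\le C\sum_{j=1}^n8^j16^{-j}+C\,8^nr+1\le C .
\]

\noindent{\bf Degree.} The Jacobian of $v$ vanishes a.e. on $v^{-1}(K)$. So $\rho(u)$ is supported in the sets $\{|\xi|\le1/e,\ 2\le h\le3\}\subset Z_c$. The map $v$ sends such a set into $c$, and sends its boundary onto $\p c$ with degree $\pm1$. The sign is the same for all $c$. Hence $\deg u=\pm\sum_c\int_cP^*\Omega=\pm1$. After a reflection of $\R^3$ if necessary, $\deg u=1$.

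\medskip\noindent{\bf Coulomb integral.} On the sets just described, $|\n v|\le C2^{-n}/r$. Therefore $|\rho(u)|\le C8^{-n}r^{-3}$ and $\int_{Z_c}|\rho(u)|\le C8^{-n}$. Let $x\in Z_c$. At most $8^{n-j+1}$ words first differ from the word of $c$ at the place $j$. By \eqref{sep}, the corresponding cylinders are at distance at least $4^{-j}/5$ from $x$. Thus
\[
\int\frac{|\rho(u)(x')|}{|x-x'|}\,dx'\le C\,\frac{8^{-n}}r+C\sum_{j=1}^n8^{-j}4^j\le C .
\]
Since $\int|\rho(u)|\le C$, the double integral in Lemma \ref{Ltree} is bounded.

\medskip\noindent{\bf Volume.} The cones, the cylinders and the junction balls have total volume at most $C(\theta^2+64^{-n}+8^n\delta^3)$. This is less than $\eta$ if we take $n$ large, and then $\theta$ and $\delta$ small. Lemma \ref{Ltree} is proved.\hfill$\square$

\section{Proof of Theorem \ref{T2} and of Corollary \ref{C1}}

We may assume that $k>0$. The lower bound \eqref{lower} is Lemma \ref{Llin}.

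\medskip\noindent{\bf Proof of \eqref{upper}.} Let $u$ be given by Lemma \ref{Ltree}. By \eqref{yuk}, the map $u(\cdot/g)$ has energy at most $Cg+\frac12m^2g^3\eta$. For small $\eta$, this is at most $(C+1)g$.

Next, fix any Lipschitz map $u$ of degree one which equals $N$ outside the unit ball. By \eqref{yuk}, the map $u(\cdot/R)$ has energy at most $C(R+m^2R^3+g^2R^{-3})$. We choose $R=\min\{\sqrt g,(g/m)^{1/3}\}$, with $R=\sqrt g$ if $m=0$. The energy is then at most $C(\sqrt g+mg)$.

Both test maps equal $N$ outside a compact set. We place $k$ translates of the better one far from each other. By \eqref{yuk}, their interaction tends to zero as the distances increase. This gives \eqref{upper}.

\medskip\noindent{\bf Proof of \eqref{strict}.} Let $v\in\A$ have degree $k$, and let $F=\int e_\eps(v)$. By \eqref{scaled}, it is enough to show that $F\ge(\pi+\delta_0)k$ when $\eps$ is below a universal constant. We may assume that $F\le4k$. With the notation of Section \ref{Sstrong},
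\[
\int a(z)\,dz=F,\qquad\int A(z)\,dz=\frac{4\pi}3F\le20k .
\]
By Lemma \ref{Lapriori}, $b\in L^1(\R^3)$. With $\chi_R$ as in Section \ref{Slower}, Proposition \ref{P1} 2) gives
\[
\int b(z)\,dz=\lim_{R\to\infty}\ld_{\chi*\chi_{R+1}}(v)=k .
\]

We apply Lemma \ref{Llocal} twice. Let
\[
\eta_1=\frac1{40},\qquad\delta_1=\delta(\eta_1),\qquad\eta_2=\min\Big\{\eta_1,\frac{\delta_1}{80\pi}\Big\},
\]
and assume that $\eps\le\min\{1,\eps(\eta_1),\eps(\eta_2)\}$. The integral of $b$ over $\{b\le\eta_1A\}$ is at most $20\eta_1k=k/2$. So its integral over $\{b>\eta_1A\}$ is at least $k/2$. Moreover,
\[
a-\pi b\ \ge\ \begin{cases}
\delta_1b&\text{where }b>\eta_1A,\\
0&\text{where }\eta_2A<b\le\eta_1A,\\
-\pi\eta_2A&\text{where }b\le\eta_2A.
\end{cases}
\]
Integrating in $z$, we find
\[
F-\pi k\ge\frac{\delta_1k}2-20\pi\eta_2k\ge\frac{\delta_1k}4 .
\]
This proves \eqref{strict}, with $\delta_0=\min\{4-\pi,\delta_1/4\}$. The proof of Theorem \ref{T2} is complete.\hfill$\square$

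\medskip\noindent{\bf Proof of Corollary \ref{C1}.} Suppose that $m_n\to\infty$, and that there are maps $u^n$ of degree $k$, with $u^n_0$ radial, such that $E_{g,m_n}(u^n)\le\Lambda$. The functions $h_n=|u^n-N|$ are radial. They satisfy $\|\n h_n\|_2^2\le8\Lambda$ and $\|h_n\|_2\to0$. Strauss' radial inequality \cite{St},
\[
h_n(x)^2\le C|x|^{-2}\|h_n\|_2\|\n h_n\|_2,
\]
shows that $u^n\to N$ uniformly outside $B(0,\delta)$, for every $\delta\in(0,1)$.

Let $f$ be given by Lemma \ref{Lforms} 2), with $q=N$ and $\tau=\delta^2$. For large $n$, the function $f(u^n)$ is supported in $B(0,\delta)$. Let $\phi=\min\{1,(2-|x|/\delta)_+\}$. By \eqref{deg} and \eqref{ibp},
\[
|k-\ld_\phi(u^n)|\le C\Lambda\delta .
\]
On the other hand, \eqref{omega} gives $g\,|\ld_\phi(u^n)|\le(2\Lambda)^{1/2}\|\phi\|_{H^1}\le C(\Lambda\delta)^{1/2}$. For small $\delta$ this contradicts $k\neq0$. Hence $I_k^{\rm rad}(g,m)\to\infty$, whereas $I_k(g,m)\le C|k|g$ by \eqref{upper}.\hfill$\square$

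\appendix
\section{Proof of Proposition \ref{P1} and of Lemma \ref{Lforms}}\label{App}

\subsection{Proof of Proposition \ref{P1}}

1) Since $u$ is locally Lipschitz and $\alpha$ is $C^1$, we have $d(u^*\alpha)=(f(u)-c)\rho(u)\,dx$ in the sense of distributions. So the quantity to be estimated is $|\int d\chi\wedge u^*\alpha|$. If $\lambda_1,\lambda_2$ are the two largest singular values of $\n u$, then
\[
|u^*\alpha|\le\|\alpha\|_\infty\lambda_1\lambda_2\le\frac12\|\alpha\|_\infty|\n u|^2 .
\]

2) Take $f$ as in \eqref{deg}. The form $(f-1)\Omega$ has integral zero, so it has a smooth primitive. The function $f(u)$ has compact support. For large $R$, \eqref{ibp} therefore gives $|\deg u-\ld_{\chi_R}(u)|\le C\|\n\chi_R\|_\infty D(u)$.\hfill$\square$

\subsection{Proof of Lemma \ref{Lforms}}

Let $\theta\in[0,\pi]$ be the geodesic distance to $q$. If $F$ is a function of $\theta$, we write $\langle F\rangle=\frac2\pi\int_0^\pi F(s)\sin^2s\,ds$ for its mean on $\S^3$, and we put
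\[
G_F(\theta)=\int_0^\theta\big(F(s)-\langle F\rangle\big)\sin^2s\,ds .
\]
If $F$ is nondecreasing, then $G_F\le0$.

1) We have $|\cdot-q|=F(\theta)$ with $F(\theta)=2\sin(\theta/2)$, and
\[
\langle F\rangle=\frac{32}\pi\int_0^{\pi/2}\sin^3s\,\cos^2s\,ds=\frac{32}\pi\cdot\frac2{15}=\mu .
\]
Let
\[
\alpha=\frac1{2\pi^2}\,\beta(\theta)*d\theta,\qquad\beta(\theta)=\frac{G_F(\theta)}{\sin^2\theta}.
\]
Then $d\alpha=(F-\mu)\,\Omega$. The function $\beta(\theta)/\theta$ is smooth up to $\theta=0$, and $\beta(\theta)/(\pi-\theta)$ is smooth up to $\theta=\pi$. Hence $\alpha$ is $C^1$ at both poles.

Both $F(\theta)$ and $\theta-F(\theta)$ are nondecreasing, and $\langle\theta\rangle=\pi/2$. It follows that
\[
0\le-G_F(\theta)\le\int_0^\theta\Big(\frac\pi2-s\Big)\sin^2s\,ds .
\]
The last integral is unchanged when $\theta$ is replaced by $\pi-\theta$. For $\theta\le\pi/2$ it is at most $\frac12\sin^2\theta$, because $\frac\pi2-s\le\cot s$. Thus $|\beta|\le\frac12$, which is the required bound.

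2) The form
\[
\alpha^0=\frac1{2\pi^2\sin^2\theta}\Big(\int_0^\theta\sin^2s\,ds\Big)*d\theta
\]
is a smooth primitive of $\Omega$ on $\{\theta<\pi\}$, and $|\alpha^0|\le C\theta$ for $\theta\le2$. Let $\zeta$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We take $\alpha=-\zeta(\theta/\tau)\,\alpha^0$ and define $f$ by $f\,\Omega=\Omega+d\alpha$. Then $f=0$ for $\theta\le\tau$, and $\|\alpha\|_\infty\le C\tau$. By rotation invariance, no constant depends on $q$.\hfill$\square$

\end{document}
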